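\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[Minimal discriminants on quintic 3-folds]{The strong Bogomolov-Gieseker
inequality for quintic 3-folds, rank by rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\length}{length}

\begin{document}

\begin{abstract}
Toda conjectured that a slope stable sheaf of rank $r$ with $c_1/r=-H/2$ on a
quintic 3-fold satisfies $\Delta\cdot H/r^2>1.5139\cdots$, and Xu proved the
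bound $7/4$. We compute the exact minimum of $\Delta\cdot H$ in rank $r$ for all
even $r$ outside a set of density zero. In every large even rank the minimum is
$\frac{25}{12}r^2+\frac{2\sqrt{10}}{3}r^{3/2}+O(r)$. For semistable sheaves we
find the exact minimum in all ranks.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{The Bogomolov-Gieseker inequality in a fixed rank}
Our starting point is the Bogomolov-Gieseker (BG) inequality for the
discriminant $\Delta=\ch_1^2-2\ch_0\ch_2$.

\begin{thm}[\cite{Bog}, \cite{Gie}]
A torsion free slope semistable sheaf $E$ on a polarized complex projective
manifold $(Y,H)$ satisfies $\Delta(E)\cdot H^{\dim Y-2}\ge0$.
\end{thm}

Let $X\subset\PP^4$ be any smooth quintic 3-fold, $H$ the hyperplane class, and
$E$ a torsion free slope stable sheaf of rank $r$ with $c_1(E)/r=-H/2$. Then $r$
is even. Toda \cite[Conjecture~1.2]{Tod} conjectured that
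$\Delta(E)\cdot H/r^2>1.5139\cdots$, and proved this for $r=2$. In arbitrary
rank, Li \cite{Li} obtained the lower bound $5/4$, and Xu \cite{Xu} settled the
conjecture with the lower bound $7/4$.

We ask for the best possible bound in each rank. Let $\Delta^{\rm s}(r)$ be the
minimum of $\Delta(E)\cdot H$ over the above sheaves of rank $r$, and set
\begin{align*}
\delta(r,a)=4r\left(\left\lceil\frac{5(r-2)}{6}\right\rceil+
\left\lceil\sqrt{\frac{5(r+a)}{18}}\,\right\rceil\right)-\frac54r^2.
\end{align*}
Our main result is the following:

\begin{thm}\label{thm:main}
(i) Every torsion free slope stable sheaf $E$ on $X$ of rank $r$ with
$c_1(E)/r=-H/2$ satisfies
\begin{align*}
\Delta(E)\cdot H\ge\frac{25}{12}r^2+\frac{2\sqrt{10}}{3}r^{3/2}-124r.
\end{align*}
(ii) There is a constant $N$ such that, for every even $r>N$,
\begin{align*}
\delta(r,-N)\le\Delta^{\rm s}(r)\le\delta(r,N).
\end{align*}
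In particular $\Delta^{\rm s}(r)=\delta(r,0)$, unless
$\lvert r-18d^2/5\rvert\le N$ for some $d\in\mathbb Z$.
\end{thm}

Thus the coefficients of both $r^2$ and $r^{3/2}$ in (i) are optimal, and only
$O(\sqrt R)$ of the ranks $r\le R$ are exceptions to the exact formula. The upper
bound in (ii) is realized by vector bundles. We do not compute $N$, so we do not
obtain $\Delta^{\rm s}(r)$ for every $r$. In a large exceptional rank, the minimal
value of the integer $c_2(E)\cdot H$ is determined up to an error of at most two.

For semistable sheaves the term $r^{3/2}$ disappears, and there are no exceptions:

\begin{thm}\label{thm:ss}
For every even $r\ge2$, the minimum of $\Delta(E)\cdot H$ over torsion free slope
semistable sheaves of rank $r$ on $X$ with $c_1(E)/r=-H/2$ is
\begin{align*}
4r\left\lceil\frac{5r}{6}\right\rceil-\frac54r^2\ \ge\ \frac{25}{12}r^2.
\end{align*}
If $E$ is stable and $\Delta(E)\cdot H=25r^2/12$, then
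$E^{\vee\vee}\cong\Omega^2_{\PP^4}(2)|_X$.
\end{thm}

Taking the kernel of a surjection onto a line bundle on a line raises
$c_2\cdot H$ by one. So in both theorems all values of $c_2\cdot H$ above the
minimum occur. Theorem~\ref{thm:ss} is proved in Subsection~\ref{sub:ss}, and
Theorem~\ref{thm:main} in Section~\ref{sec:large}. Along the way we improve the
inequalities of \cite{Li}, \cite{Xu} for all slopes in $(1/4,3/4)$
(Theorem~\ref{thm:all}), and prove Toda's Clifford type conjecture for quintic
surfaces (Corollary~\ref{cor:Cli}).

\subsection{Background and method}
Toda's inequality was motivated by the Gepner point of the stringy K\"ahler
moduli space. Gepner type stability conditions have recently been constructed in
the preprints \cite{OAI}, \cite{ALT}; we do not use them. The Gepner
autoequivalence $\Phi=\mathrm{ST}_{\oO_X}\circ\otimes\oO_X(1)$, where
$\mathrm{ST}$ is the twist of \cite{ST}, is nevertheless visible in the answer,
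since $\Phi^2(\oO_X)=\Omega^2_{\PP^4}(2)|_X[2]$.

Put $K=\Omega^2_{\PP^4}(3)|_X$. We show that a stable reflexive sheaf of slope
$1/2$, large rank and nearly minimal discriminant is obtained from
$K^{\oplus n}\oplus R$, with $R$ of bounded rank, by two modifications along
hyperplane sections. A modification which raises $c_2\cdot H$ by $d$ can
remove at most $3d^2/5+O(1)$ maps from, or to, $K$. Stability requires
that all such maps be removed, and this produces the square root in $\delta(r,a)$.

Several tools come from earlier work. Brill-Noether stability, the estimates of
Lemma~\ref{lem:h0} and the use of minimal counterexamples follow Li \cite{Li},
who builds on Bayer \cite{Bay}; see also Koseki \cite{Kos}, who treats
hypersurfaces and $\PP^3$. Our restriction argument is Xu's form \cite{Xu} of
Feyzbakhsh's lemma \cite{Fey}. Section~\ref{sec:Cli} applies the polygon method
of Feyzbakhsh-Li \cite{FL} to torsion sheaves on $\PP^3$; Schmidt-Sung \cite{SS}
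studied rank two sheaves on surfaces in this guise. Proposition~\ref{prop:Cast}
is modelled on the spectrum of a reflexive sheaf \cite{Har}. It is related to
the Castelnuovo bound of Liu-Ruan \cite{LR}, and to the destabilization of
extremal sheaves on $\PP^3$ by sheaves on planes \cite{Sch}.

\subsection{Notation and convention}
We work over $\mathbb C$. A \emph{(semi)stable sheaf} is always torsion free and
slope (semi)stable. The \emph{slopes} of a sheaf are those of its
Harder-Narasimhan (HN) factors, and $\mu^+$, $\mu^-$ are the largest and the
smallest. Its \emph{stable factors} come from refining the HN filtration. We
write $\hom$, $\ext^i$, $h^i$ for dimensions. Constants implied by $O(\cdot)$ and
by the word ``bounded'' may depend on $X$.

\section{Background on tilt stability}
In this section $Y$ is either $\PP^3$ or $X$.

\subsection{Numerical invariants}
For $E\in D^b\Coh(Y)$ we set
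\begin{align*}
r=\ch_0,\quad c=\frac{H^2\ch_1}{H^3},\quad s=\frac{H\ch_2}{H^3},\quad
b=r-c,\quad e=\frac c2-s,\quad \mu=\frac cr.
\end{align*}
The numbers $c$ and $H^3e$ are integers, and $e(E(1))=e(E)-c(E)$. The BG
inequality reads $s/r\le\mu^2/2$. For a torsion free sheaf $E$ put
$E^\dag=E^\vee(1)$. Then $c(E^\dag)=b(E)$ and
$e(E^\dag)=e(E^{\vee\vee})\le e(E)$, with equality if and only if
$E^{\vee\vee}/E$ has finite length. Recall that $E$ is reflexive if and only if
$\Ext^1(T,E)=0$ for all sheaves $T$ of dimension at most one.

\subsection{Brill-Noether stability}
Let $\bB$ be the category of complexes $E$ with cohomology in degrees $-1,0$,
such that $\hH^{-1}(E)$ is torsion free with $\mu^+\le0$ and $\hH^0(E)$ has
$\mu^->0$. Here torsion sheaves have slope $\infty$. This is the heart of a
t-structure, and it is noetherian \cite[proof of Lemma~3.2.4]{BMT}. We have
$c\ge0$ on $\bB$. If $c(E)=0$ then $r(E)\le0\le s(E)$ by the BG inequality, and
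both vanish only if $E$ is a zero dimensional sheaf. The long exact cohomology
sequence shows that $\oO_Y[1]$ is a simple object of $\bB$. It also shows that a
subobject $A$ of a torsion free sheaf $E\in\bB$ is a torsion free sheaf, that the
kernel of the sheaf map $A\to E$ has $\mu^+\le0$, and hence that
$\mu^+(A)\le\mu^+(E)$.

We call $E\in\bB$ \emph{$c$-pure} if every non-zero subobject has $c>0$. Examples
are torsion free sheaves in $\bB$, pure two dimensional sheaves, and $F[1]$ for
$F$ reflexive with $\mu^+(F)<0$. For rational $w\ge0$ put $\nu_w=(s-wr)/c$. A
$c$-pure object $E\ne0$ is \emph{$\nu_w$-semistable} if $\nu_w(A)\le\nu_w(E)$
for all $0\ne A\subset E$.

Every $c$-pure object has an HN filtration for $\nu_w$, even when $w=0$. Indeed,
$s-wr$ is bounded above on the subobjects of any $E\in\bB$. If $E$ has a
subobject with $0<c<c(E)$, this follows by induction on $c(E)$. Otherwise each
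subobject has $c=c(E)$ or lies in the maximal subobject with $c=0$, and we use
that $s-wr\ge0$ when $c=0$. As $s-wr$ takes discrete values, we can repeatedly
split off a maximal subobject of maximal slope.

We write $\nu=\nu_0=1/2-e/c$, and speak of \emph{BN-semistable} objects,
\emph{BN factors} and \emph{BN slopes}.

\begin{lem}\label{lem:M}
Let $G$ be BN-semistable of slope $\nu$.

(i) Any stable quotient sheaf $M$ of $\hH^0(G)$ of slope $\mu^-(\hH^0(G))$
satisfies $0<c(M)\le c(G)$ and $\nu(M)\ge\nu$.

(ii) If $\hH^{-1}(G)\ne0$, there is a stable sheaf $M$ with
$\mu(M)=-\mu^+(\hH^{-1}(G))$, $0<c(M)\le c(G)$ and $\nu(M)\ge-\nu$.
\end{lem}
\begin{proof}
In (i), $M$ is a quotient of $G$ in $\bB$. For (ii), take a saturated stable
subsheaf $J\subset\hH^{-1}(G)$ of maximal slope. Then $J[1]\subset G$, so
$c(J)<0$ and $s(J)\ge\nu c(J)$. We take $M=J^\vee$, noting that $s(M)\ge s(J)$.
\end{proof}

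For example $\oO_Y(-k)[1]$ is BN-semistable for $k>0$. Otherwise (ii), applied to
its last BN factor, would give $M$ with $c(M)<k$ and $\nu(M)>k/2$, contrary to
the BG inequality. We define
\begin{align*}
\rho(\nu)=\sup\{r(M)/c(M): M\text{ a stable sheaf on }Y,\ c(M)>0,\
\nu(M)\ge\nu\}.
\end{align*}
The BG inequality gives $\rho(\nu)\le1/(2\nu)$ for $\nu>0$.

\begin{lem}\label{lem:h0}
A BN-semistable object $G$ of slope $\nu$ satisfies
\begin{align*}
-c\rho(-\nu)\le r\le c\rho(\nu),\qquad h^0(G)\le r+c\rho(-\nu).
\end{align*}
If $G$ is a sheaf, the kernel of $H^0(G)\otimes\oO_Y\to G$ has
$\mu^+\le-1/\rho(-\nu)$. If $Y=X$, then $h^2(G)\le c\rho(\nu)-r$ and
$\chi(G)\le c(\rho(\nu)+\rho(-\nu))$.
\end{lem}
\begin{proof}
Lemma~\ref{lem:M} gives $\mu^-(\hH^0(G))\ge1/\rho(\nu)$ and
$\mu^+(\hH^{-1}(G))\le-1/\rho(-\nu)$, hence the bounds on $r$. The cone $G'$ of
$H^0(G)\otimes\oO_Y\to G$ is an extension of copies of $\oO_Y[1]$ by $G$, and
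$\Hom(\oO_Y[1],G')=0$. Since $\oO_Y[1]$ is simple, a non-zero subobject of $G'$
meets $G$ in a non-zero subobject with the same $c$ and $s$. So $G'$ is
BN-semistable, and the two claims on $H^0(G)$ follow from the bounds for $G'$.

On $X$ we have $h^2(G)=\hom(G,\oO_X[1])$. The map
$G\to\oO_X[1]^{\oplus h^2(G)}$ is surjective in $\bB$ by simplicity, and its
kernel is BN-semistable of rank $r+h^2(G)$. Finally $\chi\le h^0+h^2$.
\end{proof}

\subsection{Minimal counterexamples}
A stable sheaf with $0<\mu<1$ has $e>0$. Let $\Omega\subset\mathbb R_{>0}^2$
satisfy $\Omega+\mathbb R^2_{\ge0}=\Omega$. An \emph{$\Omega$-sheaf} is a stable
sheaf with $0<\mu<1$ and $(c/e,b/e)\in\Omega$.

\begin{lem}\label{lem:min}
If there is an $\Omega$-sheaf, then there is a reflexive one $F$ such that $F$,
$F^\dag$ and $F(-1)[1]$ are BN-semistable. If $c/e$ is bounded on
$\Omega$-sheaves, we can also arrange that
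$\Ext^1(F,\oO_Y)=\Ext^1(F^\dag,\oO_Y)=0$.
\end{lem}
\begin{proof}
Call an $\Omega$-sheaf minimal if it is reflexive and has the least $e$ among
all $\Omega$-sheaves. Taking double duals shows that a minimal $F$ exists. Then
$F^\dag$ is minimal for the transpose of $\Omega$. We observe:
\begin{itemize}
\item[($*$)] no stable sheaf $M$ has $0<\mu(M)\le\mu(F)$, $\nu(M)\ge\nu(F)$ and
$c(M)<c(F)$.
\end{itemize}
Indeed, $c/e$ and $b/c$ would be at least as large for $M$ as for $F$, while
$e(M)<e(F)$.

If $F$ is not BN-semistable, Lemma~\ref{lem:M}(i) for its first BN factor
contradicts ($*$). The same applies to $F^\dag$. If $F(-1)[1]$ is not
BN-semistable, its last BN factor is $J[1]$ for a sheaf $J$, with
$c(J[1])<c(F^\dag)$ and $\nu(J[1])<-\nu(F^\dag)$. The non-zero map $F(-1)\to J$
gives $\mu^+(J)\ge-\mu(F^\dag)$. Now Lemma~\ref{lem:M}(ii) contradicts ($*$) for
$F^\dag$.

Let $F'$ be the universal extension of $F$ by $\oO_Y$, so that
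$\Ext^1(F',\oO_Y)=0$. It is the kernel in $\bB$ of a surjection
$F\to\oO_Y[1]^{\oplus k}$, hence BN-semistable with the same $c$ and $e$. By
Lemma~\ref{lem:M}(i) and ($*$), its last stable factor has $c=c(F')$, and so
equals $F'$. Thus $F'$ is minimal. Now start from a minimal $F$ with the largest
$c$. Then $\Ext^1(F'^\dag,\oO_Y)=0$, since otherwise the same construction for
$F'^\dag$ would increase $c$.
\end{proof}

\section{Sections of sheaves on quintic surfaces}\label{sec:Cli}
In this section $Y=\PP^3$, and $S\subset\PP^3$ is a smooth quintic surface. The
slope of a sheaf of rank $k$ on $S$ is normalized as $H\cdot c_1/5k$.

\subsection{An inequality on $\PP^3$}
Let $\|t\|$ be the distance from $t$ to $\mathbb Z$, and put
$\Gamma(t)=(t^2-\|t\|-\|t\|^2)/2$. This function is even. For $k\in\mathbb Z$ it
is linear of slope $k+1/2$ on $[k-1/2,k]$ and of slope $k-1/2$ on $[k,k+1/2]$.
These linear functions have non-positive constant terms, so $\Gamma(t)/t$ is
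non-decreasing for $t>0$.

\begin{lem}\label{lem:P3}
A semistable sheaf on $\PP^3$ satisfies $s/r\le\Gamma(\mu)$.
\end{lem}
\begin{proof}
We may assume that the sheaf is stable with $0<\mu<1$, where the claim is
$e\ge\min(c,b)$. If it fails, take $F$ from Lemma~\ref{lem:min} with
$\Omega=(1,\infty)^2$. Then $\nu(F),\nu(F^\dag)>-1/2$. By Riemann-Roch,
\begin{align*}
0<c-e&=\chi(F(-1))-\chi(F(-2))\\
&\le h^0(F(-1))+h^3(F(-2))+h^2(F(-1))+h^1(F(-2)).
\end{align*}
The first two terms vanish by slope stability. The last two are at most
$\hom(F,\oO(-3)[1])$ and $\hom(F^\dag,\oO(-1)[1])$, which vanish by
BN-semistability.
\end{proof}

\subsection{The Clifford type bound}
\begin{prop}\label{prop:Cli}
A semistable sheaf $G$ on $S$ of rank $k$ and slope $\mu\in(0,1)$ satisfies
$h^0(G)\le k\max(1+\mu,3\mu)$. Consequently
\begin{align*}
\chi(G)\le k\varphi(\mu),\qquad\varphi(\mu)=4-2\min(\mu,1-\mu).
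\end{align*}
\end{prop}
\begin{proof}
Regard $G$ as an object of $\bB$. Its class $(r,c,s)$ is $k(v_+-v_-)$, where
$v_+=(1,\mu,\Gamma(\mu))$ and $v_-=(1,\mu-5,\Gamma(\mu-5))$. Both $v_\pm$ are
killed by
\begin{align*}
\lambda=s-wr-(\mu-5/2)c,\qquad w=\Gamma(\mu)+\mu(5/2-\mu)>0.
\end{align*}

\emph{Step 1. Every subobject of $G$ has $\lambda\le0$.}
The function $\lambda(1,t,\Gamma(t))$ is strictly decreasing on $[\mu-5,-4]$ and
strictly increasing on $[0,\mu]$. On $[-4,0]$ it lies below a convex function
with the same end values. So by Lemma~\ref{lem:P3}, semistable sheaves of slope
in $(\mu-5,\mu)$ have $\lambda<0$.

Let $A\subset G$ be the part of the HN filtration with $\nu_w>\mu-5/2$, and
suppose that $A\ne0$. There is an exact sequence of sheaves $0\to J\to A\to G$
with $J=\hH^{-1}(G/A)$. If $J=0$, then $\lambda(A)>0$ contradicts the
semistability of $G$. Hence $\bar A=A/\text{torsion}$ is non-zero. Its last
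stable factor is a quotient of $A$ in $\bB$ and has $\lambda>0$, so
$\mu^-(\bar A)>\mu$. The first stable factor $J_1$ of $J$ has
$J_1[1]\subset G/A$, so $\lambda(J_1)\ge0$ and $\mu^+(J)\le\mu-5$. But the
equation of $S$ kills $\bar A/J$. Thus $\bar A(-5)\subset J$, a contradiction.

\emph{Step 2. The BN slopes of $G$ lie in $[\nu_-,\nu_+]$, where
$\nu_\pm=\nu(v_\pm)$.} By Lemma~\ref{lem:P3}, $\rho(\nu)\le1/t$ whenever $t>0$
and $\nu>\Gamma(t)/t$. If the first BN factor had slope $>\nu_+$, it would have
$r/c\le1/\mu$ by Lemma~\ref{lem:h0}, hence $\lambda/c>\lambda(v_+)/\mu=0$. If the
last one had slope $<\nu_-$, it would have $-r/c\le1/(5-\mu)$, hence
$\lambda<0$. Both contradict Step~1.

\emph{Step 3.} Consider the convex function
\begin{align*}
\hat\rho(\nu)=\max\left\{\frac{3-2\nu}{2},\frac{5-2\nu}{4},\frac{7-2\nu}{12},
\frac{11-2\nu}{30},\frac15\right\}.
\end{align*}
We have $\rho(\nu)\le\hat\rho(\nu)$ for $\nu>-1/2$. Indeed, a stable sheaf with
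$c>0$ and $s/c>-1/2$ has slope $t>1/2$, and the five terms bound $1/t$ for $t$ in
$[1/2,1]$, $[1,4]$, $[4,9/2]$, $[9/2,5]$, $[5,\infty)$ respectively, by
Lemma~\ref{lem:P3}. Moreover $\hat\rho(-\nu_+)=3/2+\nu_+$ and
$\hat\rho(-\nu_-)=1/(5-\mu)$. We apply Lemma~\ref{lem:h0} to the BN factors $G_i$
of $G$. Their ranks add up to zero, so convexity gives
\begin{align*}
h^0(G)\le\sum_ic(G_i)\hat\rho(-\nu(G_i))
&\le k\mu\hat\rho(-\nu_+)+k(5-\mu)\hat\rho(-\nu_-)\\
&=k\left(3\mu/2+\Gamma(\mu)+1\right)=k\max(1+\mu,3\mu).
\end{align*}
The bound on $\chi$ follows, because $h^2(G)=h^0(G^\vee(1))$.
\end{proof}

The following corollary is not used later. It proves
\cite[Conjecture~4.1]{Tod}, which asks for the constant $1.3818\cdots$.

\begin{cor}\label{cor:Cli}
A coherent system $(\oO_S^{\oplus R}\to F)$ with
$R=2\operatorname{rank}(F)>0$, which is $\mu'$-stable in the sense of \cite{Tod},
satisfies $c_1(F)\cdot H/R\ge5/3$.
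\end{cor}
\begin{proof}
By stability, a quotient system has at least twice as many sections as its rank.
So the last HN factor $G$ of $F$ has $h^0(G)\ge2\operatorname{rank}(G)$. Its slope
is therefore positive, and at least $2/3$ by Proposition~\ref{prop:Cli}.
\end{proof}

\section{BG type inequalities on quintic 3-folds}
From now on $Y=X$. We use the additive invariants
\begin{gather*}
u=r-2c,\qquad\eta=5e-\tfrac53r,\qquad x=5e-\tfrac{10}3c=\eta+\tfrac53u,\\
q=\chi-\tfrac{10}3c,\qquad m=\chi-5c.
\end{gather*}
Note that $x=-5c(\nu+1/6)$. Twisting by $\oO_X(1)$, we replace slope $-1/2$ by
slope $1/2$, that is, by $u=0$. In that case
\begin{align}\label{Delta}
\Delta\cdot H=10re-\tfrac54r^2=\tfrac{25}{12}r^2+2r\eta.
\end{align}
The Riemann-Roch theorem gives
\begin{align}\label{RR}
\chi(E)-\chi(E(-1))=5r-5e.
\end{align}
For reflexive $E$, Serre duality gives
$-\chi(E(-1))=\chi(E^\dag)-\length\lExt^1(E,\oO_X)$. Hence
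\begin{align}\label{two}
q(E)+q(E^\dag)\ge-\eta(E).
\end{align}

\subsection{An inequality for all slopes}
\begin{thm}\label{thm:all}
(i) A semistable sheaf on $X$ with $0\le\mu\le1$ satisfies $e\ge\min(c,r/3,b)$.

(ii) A stable sheaf on $X$ with $0<\mu<1$ and $b>3e$ satisfies $6c\le5e$.
\end{thm}
\begin{proof}
Let $F$ be as in Lemma~\ref{lem:min}, for some $\Omega$, and let $S$ be a general
hyperplane section. The sequence $0\to F\to F|_S\to F(-1)[1]\to0$ is exact in
$\bB$, and a sheaf of slope $t$ on $S$ has $\nu=t-1/2$ on $X$. Therefore
\begin{align}\label{restr}
\text{the slopes of $F|_S$ lie between $1-e/c$ and $e/b$.}
\end{align}
Their mean $c/r$ is also the mean of these two numbers with weights $c$ and $b$.

(i) It suffices to treat stable sheaves with $0<\mu<1$. If the claim fails, we
can take $F$ with $c,b>e$ and $r>3e$. The two numbers in (\ref{restr}) lie in
$(0,1)$. By (\ref{RR}), Proposition~\ref{prop:Cli} and the convexity of
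$\varphi$,
\begin{align*}
5r-5e=\chi(F|_S)\le4r-2\min(e,c-e)-2\min(e,b-e)\le4r-2e.
\end{align*}
This contradicts $r>3e$.

Before proving (ii), we deduce from (i) that
\begin{align}\label{rho}
\rho(\nu)\le\begin{cases}
3/2-3\nu,&-1/2<\nu\le0,\\
3/2-\nu,&0\le\nu\le1/2,\\
\frac34(3/2-\nu),&1/2<\nu\le7/10.
\end{cases}
\end{align}
Let $M$ be stable with $c>0$ and $e\le(1/2-\nu)c$. In the first case $e<c$, so
either $\mu\ge2/3$ or $r\le3e$. In the second case $e\le c/2$, so either
$\mu\ge1$ or $b\le e$. In the third case $\mu>1$. Then either $\mu\ge5/3$, or (i)
for $M(-1)$ gives $3c/2-r-s\ge\min(c-r,r/3)$. As $s>c/2$, this means
$4r/3\le3c/2-s$. Each alternative implies the stated bound on $r/c$.

(ii) Take $\Omega=(5/6,\infty)\times(3,\infty)$. By (i), $\Omega$-sheaves have
$c\le e$. So if one exists, we can take $F$ with all the properties in
Lemma~\ref{lem:min}.

\emph{Case 1: $c=e$.} By (\ref{restr}), an HN factor of $F|_S$ of rank $k$ has
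slope $t\in[0,1/3)$. If $t=0$, then $\chi\le5k$ by the BG inequality and the Hodge
index theorem. If $t>0$, then $\chi\le k(4-2t)<k(5-5t)$. Summing, we get
$5r-5e<5r-5c$, which is absurd.

\emph{Case 2: $c<e$.} We have $h^2(F)=\ext^1(F,\oO_X)=0$ and
$h^1(F(-1))\le\ext^1(F^\dag,\oO_X)=0$. Also $-\nu(F)\in(1/2,7/10)$ and
$-\nu(F^\dag)\in(-1/2,0)$. By (\ref{RR}), Lemma~\ref{lem:h0} and (\ref{rho}),
\begin{align*}
5r-5e\le h^0(F)+h^0(F^\dag)\le2r+\tfrac34(2c-e)+3(b-e).
\end{align*}
This says $6c\le5e$, a contradiction.
\end{proof}

Part (ii), applied to $M$ and to $M^\dag$ respectively, gives
\begin{align}\label{rho2}
\rho(-\tfrac12)\le4,\qquad
\rho(\nu)\le1+\tfrac56(\tfrac12-\nu)\ \text{ for }\tfrac16<\nu\le\tfrac12.
\end{align}
Part (i) shows that a semistable sheaf with $0<\mu<1$ satisfies
\begin{align}\label{xu}
x\ge\tfrac{10}3\min(u,0),\quad\text{with equality only if }u=\eta=0.
\end{align}

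\begin{lem}\label{lem:q}
Let $G$ be BN-semistable with $\lvert\nu\rvert\le1/2$. Then $m(G)\le0$. If
$\lvert\nu\rvert<1/2$, then $q\le\frac25\lvert x\rvert$. If $\nu<-1/6$, then
$q+c/18\le2x$.
\end{lem}
\begin{proof}
We insert (\ref{rho}) and (\ref{rho2}) in Lemma~\ref{lem:h0}. For
$\lvert\nu\rvert<1/2$ we get $\chi/c\le3+2\lvert\nu\rvert$, and for
$\lvert\nu\rvert=1/2$ we get $\chi/c\le5$. For $-1/2<\nu<-1/6$ we get
$\chi/c\le35/12-13\nu/6$, that is, $q+c/18\le13x/30$. For $\nu=-1/2$ we have
$x=5c/3\ge q$. All the claims follow.
\end{proof}

The gain of $c/18$ for $\nu<-1/6$ is the source of the term $r^{3/2}$.

\subsection{The extremal bundle}
Put $K_p=\bigwedge^p(T_{\PP^4}(-1)|_X)$, so that $K=K_2\cong K^\dag$. For $p=1,2$
there are exact sequences
\begin{align}\label{Kos}
0\to K_{p-1}(-1)\to\oO_X^{\oplus n_p}\to K_p\to0,
\end{align}
where $n_p=\binom5p=\chi(K_p)=\hom(K_{p-1}(-1),\oO_X)$ and the first map is the
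universal one. The invariants $(r,c,e)$ are $(4,1,1)$ for $K_1$ and $(6,3,2)$ for
$K$. Thus $u$, $\eta$, $x$, $q$ vanish on $K$. Since $K(-1)[2]=\Phi^2(\oO_X)$, we
have $\Ext^1(K,K)=0$.

\begin{lem}\label{lem:K}
The bundle $K$ is the unique stable reflexive sheaf with $u=\eta=0$.
\end{lem}
\begin{proof}
The bundle $K_1$ is globally generated and $\Hom(K_1,\oO_X)=0$. So its non-zero
torsion free quotients have $c\ge1$, and it is stable. Hence $K$ is semistable.
Its stable factors have $u=\eta=0$ by (\ref{xu}). This forces $6\mid r$, because
$5e\in\mathbb Z$. So $K$ is stable.

By (\ref{two}), uniqueness follows from the case $p=2$ of the following claim: a
semistable reflexive sheaf $M$ with the same $(r,c,e)$ as $K_p^{\oplus k}$ and
with $\chi(M)\ge k\chi(K_p)$ is isomorphic to $K_p^{\oplus k}$. For $p=0$, the
sheaf $M$ is an extension of flat bundles by \cite[Theorem~2]{Sim}. It is
trivial, as $X$ is simply connected.

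Let $p=1$ or $2$. Theorem~\ref{thm:all}(i), applied to the HN factors of
subobjects, shows that $M$ is BN-semistable, of slope $-1/2$ or $-1/6$. Let $J$
and $T$ be the kernel and cokernel of $H^0(M)\otimes\oO_X\to M$.
Lemma~\ref{lem:h0} gives $h^2(M)=0$, so $h^0(M)\ge kn_p$, and
\begin{gather*}
\mu^+(J)\le\mu(K_{p-1}(-1))<0,\\
r(J)\ge k\,r(K_{p-1}),\qquad c(J)\ge-c(M)=k\,c(K_{p-1}(-1)).
\end{gather*}
These three bounds force each other to be equalities. So $J$ is semistable,
$h^0(M)=\chi(M)=kn_p$ and $\dim T\le1$. Now $e(J(1))=k\,e(K_{p-1})+e(T)$, and
Theorem~\ref{thm:all}(i) shows that $T$ has finite length. Hence
$\chi(J(1))=k\chi(K_{p-1})+\length T$. By induction
$J(1)\cong K_{p-1}^{\oplus k}$, and $T=0$. As $\Hom(M,\oO_X)=0$, the map
$J\to\oO_X^{\oplus kn_p}$ is universal, and (\ref{Kos}) proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ss}}\label{sub:ss}
Every quintic 3-fold contains a line. Fix one, $L$, and define $F_L$ by
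\begin{align*}
0\to F_L(-1)\to\oO_X^{\oplus3}\to I_L(1)\to0.
\end{align*}
This is a vector bundle with $(r,c,5e)=(2,1,4)$, and it is stable because
$H^0(F_L(-1))=0$. For $r=6n+2j$ with $0\le j\le2$, the semistable bundle
$K^{\oplus n}\oplus F_L^{\oplus j}$ has $5e=10n+4j=2\lceil5r/6\rceil$.

By (\ref{Delta}) and Lemma~\ref{lem:K}, it remains to show that a semistable
reflexive sheaf $F$ with $u=0$ has $5e\ge10n+4j$. As $5e$ is an integer and
$\eta\ge0$, the only case to exclude is $j=2$, $\eta=1/3$. In that case the first
BN factor of $F$ has $x\ge0$ by (\ref{xu}), hence so do all of them. These values
add up to $1/3$, so all BN slopes lie in $(-1/2,-1/6]$. Lemma~\ref{lem:q} gives
$q(F)\le2/15$. But $c=3n+2$, so $q(F)\in\frac13+\mathbb Z$ and $q(F)\le-2/3$. The
same holds for $F^\dag$, which contradicts (\ref{two}). \qed

\section{Stable sheaves of large rank}\label{sec:large}
\subsection{Sheaves on hyperplane sections}
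A \emph{surface sheaf} is a pure two dimensional sheaf $G$ with $c(G)=1$, that
is, a rank one torsion free sheaf on a hyperplane section. We put
$d(G)=-5e(G)\in\mathbb Z$. Such a $G$ is BN-semistable of slope $1/2+d(G)/5$. Its
dual $G^\ddag=\lExt^1(G,\oO_X(1))$ is a surface sheaf with $d(G^\ddag)=-d(G)$.

\begin{lem}\label{lem:hom}
A surface sheaf with $d=d(G)\ge0$ satisfies $\hom(K,G)\le\frac35d^2+O(1)$. On a
fixed smooth hyperplane section $S\supset L$, the line bundles $G=\oO_S(kH-iL)$,
$0\le i\le4$, realize every $d\ge0$ and satisfy $\hom(K,G)=\frac35d^2+O(1)$.
\end{lem}
\begin{proof}
Hyperplane sections of $X$ have isolated singularities. So a general hyperplane
cuts the support of $G$ in a smooth curve $C$ of genus $6$, and
$\deg G|_C=d+5$. The bundle $V_j=K^\vee\otimes G(-j)|_C$ has
$\chi(V_j)=6(d-5j)-15$. Now $K^\vee$ is a subbundle of $\oO_X^{\oplus10}$ and a
quotient of $\oO_X(-1)^{\oplus10}$. Hence $h^0(V_j)=\max(\chi(V_j),0)$ if
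$\lvert d-5j\rvert>10$, and $h^0(V_j)$ is bounded otherwise. Therefore
$\hom(K,G)\le\sum_{j\ge0}h^0(V_j)=\frac35d^2+O(1)$.

For the stated line bundles $d=5k-i-5$, and $\hom(K,G)=\chi(K^\vee\otimes G)$
for $k\gg0$. Passing from $G(-1)$ to $G$ raises this Euler characteristic by
$6d-15=\frac35(d^2-(d-5)^2)$.
\end{proof}

\subsection{A Castelnuovo type bound}
We call $B\in\bB$ \emph{steep} if it is $c$-pure and all its BN slopes are less
than $-1/2$. Then $x(B)\ge5c(B)/3$.

\begin{lem}\label{lem:twist}
If $B$ is steep, then $B(1)$ is a $c$-pure object of $\bB$ with BN slopes at most
$1/2$. If moreover $B$ is BN-semistable of slope $\nu$, then every
$A\subset B(1)$ satisfies
\begin{align}\label{sub}
e(A)\ge(-\nu-1/2)(c(A)-r(A)).
\end{align}
\end{lem}
\begin{proof}
We may assume that $B$ is BN-semistable. By Lemma~\ref{lem:M}(ii) we have
$\mu^+(\hH^{-1}(B))\le2\nu<-1$, so $B(1)\in\bB$. For $A\subset B(1)$ there is a
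triangle $A'\to A(-1)\to A''$, where $A'\in\bB$ and $A''$ is a torsion free sheaf
with slopes in $(-1,0]$. Consider the cone of $A'\to B$. Its $\hH^0$ is a
quotient of $\hH^0(B)$, its $\hH^{-1}$ embeds in $\hH^{-1}(B(1)/A)(-1)$, and it
has no other cohomology. So it lies in $\bB$, and $A'\subset B$. Thus
$s\le\nu c$ holds for $A'$. It holds for $A''$ by the BG inequality, hence for
$A(-1)$. This is (\ref{sub}).

If $c(A)=0$, then (\ref{sub}) gives $r(A)=s(A)=0$. So $A$ is zero dimensional,
and it vanishes since $B$ is $c$-pure. If $A$ were BN-semistable of slope $>1/2$,
it would have $e<0$, and $r\le c$ by Lemma~\ref{lem:h0}, contrary to (\ref{sub}).
\end{proof}

\begin{prop}\label{prop:Cast}
Let $B$ be steep.

(i) We have $m(B)\le x(B)^2/10+x(B)$.

(ii) Suppose that $x(B)\le t+O(1)$ and $m(B)\ge t^2/10-O(t)$, where $t$ is
sufficiently large. Then $\hH^0(B)$ surjects onto a surface sheaf $G$ with
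$-d(G)\ge t-O(1)$.
\end{prop}
\begin{proof}
Put $B_0=B$. By Lemma~\ref{lem:twist}, HN filtrations give exact sequences
\begin{align*}
0\to A_{j+1}\to B_j(1)\to B_{j+1}\to0
\end{align*}
in $\bB$, where $B_{j+1}$ is steep and $A_{j+1}$ has BN slopes in $[-1/2,1/2]$.
Put $\epsilon_j=e(B_j(1))=e(B_j)-c(B_j)\in\frac15\mathbb Z$. This is positive
unless $B_j=0$, and
\begin{align}\label{drop}
\epsilon_j-\epsilon_{j+1}=e(A_{j+1})+c(B_{j+1}),\qquad e(A_{j+1})\ge0.
\end{align}
Hence $\epsilon_j\le\max(\epsilon_0-j,0)$. By (\ref{RR}) and Lemma~\ref{lem:q},
$m(B_j)=m(B_j(1))+5\epsilon_j\le m(B_{j+1})+5\epsilon_j$. Therefore
\begin{align}\label{sum}
m(B)\le5\sum_j\epsilon_j\le5\sum_j\max(\epsilon_0-j,0)
\le\tfrac52\epsilon_0^2+5\epsilon_0.
\end{align}
As $5\epsilon_0\le x(B)$, this proves (i).

In (ii), we get $5\epsilon_0=t+O(1)$, and the two sums in (\ref{sum}) differ by
$O(t)$. So some $l\in[\epsilon_0/3,\epsilon_0/2]$ has
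$\epsilon_0-l-\epsilon_l=O(1)$. In particular $B_l\ne0$. Thus the differences
(\ref{drop}) for $j<l$ are at least $1$, and all but $O(1)$ of them equal $1$.
Taking two consecutive ones equal to $1$, we find $j<l$ with
\begin{align*}
c(B_j)=c(B_{j+1})=1,\qquad e(A_{j+1})=0.
\end{align*}
Then $B_j$ is BN-semistable, and (\ref{sub}) gives $r(A_{j+1})\ge c(A_{j+1})$.
Also $A_{j+1}$ is zero or BN-semistable of slope $1/2$, so Lemma~\ref{lem:h0}
gives the opposite inequality. Since $r(B_j)=c(B_j(1))-c(B_j)=c(A_{j+1})$, we
obtain $r(B_{j+1})=0$.

If $\hH^{-1}(B_{j+1})$ were non-zero, both cohomology sheaves would contribute at
least $1$ to $c(B_{j+1})$, by Lemma~\ref{lem:M}. So $B_{j+1}$ is a surface sheaf.
Its twist $G=B_{j+1}(-j-1)$ is a quotient of $\hH^0(B)$, and
$e(G)=\epsilon_{j+1}+j+2\ge\epsilon_l+l=\epsilon_0-O(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)}\label{sub:i}
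Let $E$ be a torsion free sheaf with slopes in $(0,1)$. Its non-zero subobjects
have $e>0$, so its BN slopes are less than $1/2$. We group its BN factors into
three successive subquotients $E_+$, $E_0$, $E_-$ in $\bB$, with BN slopes in
$[-1/6,1/2)$, $[-1/2,-1/6)$ and $(-\infty,-1/2)$. By Lemma~\ref{lem:q} and
$x(E_-)\ge5c(E_-)/3$,
\begin{align}\label{qE}
q(E)\le m(E_-)+2x(E/E_+)-\tfrac1{18}c(E/E_+)-\tfrac25x(E_+).
\end{align}
We call $E$ \emph{admissible} if it is reflexive, its slopes lie in $(0,1/2]$, and
$E_+=0$. We write $E^\dag_\pm$ for $(E^\dag)_\pm$.

\begin{lem}\label{lem:adm}
(i) A stable reflexive sheaf $E\not\cong K$ with $0<\mu\le1/2$ is admissible.

(ii) If $E$ is admissible, then $x(E_-),x(E^\dag_-)\le x(E)$ and
\begin{align*}
\tfrac1{18}c(E)\le m(E_-)+m(E^\dag_-)+5x(E)\le\tfrac15x(E)^2+7x(E).
\end{align*}
\end{lem}
\begin{proof}
(i) The sheaf $E_+$ has slopes in $(0,1/2]$ and $x(E_+)\le0$. By (\ref{xu}) and
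Lemma~\ref{lem:K}, each of its stable factors has double dual $K$. So if
$E_+\ne0$ there is a non-zero map $K\to E$, which is an isomorphism by stability.

(ii) Let $V$ be the part of the HN filtration of the sheaf $E^\dag_+$ with slopes
$>1/2$. The kernel of $V\to E^\dag$ has $u\ge0$ and its cokernel has $u\le0$. So
$u(V)\ge u(E^\dag)=-u(E)$, and (\ref{xu}) gives $x(E^\dag_+)\ge-\frac{10}3u(E)$.
Since $x(E^\dag)=x(E)-\frac{10}3u(E)$, we get $x(E^\dag/E^\dag_+)\le x(E)$. This
proves the first claim. Now (\ref{qE}) gives
\begin{align*}
q(E)&\le m(E_-)+2x(E)-\tfrac1{18}c(E),\\
q(E^\dag)&\le m(E^\dag_-)+2x(E)+\tfrac43u(E).
\end{align*}
By (\ref{two}) their sum is at least $-x(E)+\frac53u(E)$, and $u(E)\ge0$. We
conclude by Proposition~\ref{prop:Cast}(i).
\end{proof}

Now let $F$ be stable of rank $r$ with $u=0$, and put
\begin{align*}
t=\sqrt{5r/18},\qquad\text{so that}\quad t^2/10=c(F)/18.
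\end{align*}
By (\ref{Delta}) we must show that $\eta=\eta(F)\ge2t-62$. We may assume that $F$
is reflexive and $F\not\cong K$. Then $F$ and $F^\dag$ are admissible. By
(\ref{two}) and (\ref{qE}), we have $m(F_-)+m(F^\dag_-)\ge t^2/5-5\eta$.
Replacing $F$ by $F^\dag$ if necessary, we assume that
\begin{align}\label{left}
m(F_-)\ge t^2/10-5\eta/2.
\end{align}
Put $x_0=x(F_0)$ and $x_-=x(F_-)$. These are non-negative with sum $\eta$. For a
sheaf $T$ of dimension at most one, $\Hom(T,F_-)=0=\Ext^1(T,F)$, so
$\Ext^1(T,F_0)=0$. Hence the sheaf $F_0$ is reflexive. It is admissible with
$(F_0)_-=0$, and $c(F_0)\ge c(F)-3x_-/5$. Lemma~\ref{lem:adm}(ii) gives
\begin{align}\label{right}
m((F_0)^\dag_-)\ge t^2/10-x_-/30-5x_0,\qquad x((F_0)^\dag_-)\le x_0.
\end{align}
Applying Proposition~\ref{prop:Cast}(i) to (\ref{left}) and (\ref{right}), we get
\begin{align}\label{both}
t^2\le x_-^2+10x_-+25\eta,\qquad t^2\le x_0^2+60x_0+x_-/3.
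\end{align}
One of $x_0$, $x_-$ is at most $\eta/2$. So
$t^2\le\eta^2/4+31\eta\le(\eta/2+31)^2$, as required. \qed

\subsection{Splitting off the extremal bundle}
We use the following boundedness theorem (\cite{Mar}, \cite[Theorem~4.4]{Lan}):
reflexive sheaves on $X$ for which $r$, $\lvert c\rvert$, $e$ and $\mu^+$ are
bounded above form a bounded family.

\begin{lem}\label{lem:split}
Let $E$ range over reflexive sheaves with $u(E)\le2$, all of whose subsheaves have
$u\ge-1$. Then $\eta(E)$ is bounded below. If $\eta(E)$ is also bounded above,
then $E\cong K^{\oplus n}\oplus R$ with $R$ of bounded rank.
\end{lem}
\begin{proof}
The stable factors $M$ of $E$ satisfy $\sum\lvert u(M)\rvert\le4$. If
$\lvert u(M)\rvert\le r(M)/3$, then $\eta(M)\ge0$ by Theorem~\ref{thm:all}(i).
There are at most four other factors. They have bounded rank, so their $\eta$ is
bounded below by the BG inequality. This proves the first claim.

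Now let $\eta(E)$ be bounded. Then each $\eta(M)\in\frac13\mathbb Z$ is bounded.
Call $M$ good if $u(M)=\eta(M)=0$, and bad otherwise. By Lemma~\ref{lem:K}, a good
factor is a subsheaf of finite colength of $K$. The number of bad factors is
bounded. So are their ranks, by Lemma~\ref{lem:adm} applied to $M^{\vee\vee}$ or
$M^\dag$.

Merging consecutive good factors, we get a filtration of $E$ of bounded length by
reflexive sheaves with bounded $u$ and $\eta$. We argue by induction along it.
Consider one step
\begin{align*}
0\to K^{\oplus n}\oplus R\to E'\to M\to0,
\end{align*}
where $R$ has bounded rank and therefore lies in a bounded family.

\emph{Case 1: $M$ is a bad factor.} For a general hyperplane section $S$, the
sheaf $M|_S$ has bounded colength in $M^{\vee\vee}|_S$, so it lies in a bounded
family. By Serre duality and Serre vanishing,
\begin{align*}
\ext^1(M,K)=h^2(K^\vee\otimes M)\le\sum_{i\ge1}h^1(K^\vee\otimes M(i)|_S)=O(1).
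\end{align*}
After an automorphism of $K^{\oplus n}$, all but $O(1)$ components of the
extension class vanish. The corresponding copies of $K$ split off from $E'$.

\emph{Case 2: $M$ is an extension of good factors.} These are isomorphic to $K$ on
the complement $U$ of a finite set. As $H^1(U,K^\vee\otimes K)=\Ext^1(K,K)=0$, we
have $M|_U\cong K|_U^{\oplus p}$, and the class of $E'|_U$ lies in
$H^1(U,K^\vee\otimes R)^{\oplus p}$. By local duality,
\begin{align*}
h^1(U,K^\vee\otimes R)\le h^1(K^\vee\otimes R)+6\length\lExt^1(R,\oO_X)=O(1).
\end{align*}
So all but $O(1)$ of the $n+p$ copies of $K$ split off from $E'|_U$. The
splitting extends to $X$, because $E'$ is reflexive.
\end{proof}

\subsection{The lower bound in Theorem~\ref{thm:main}(ii)}
We keep the notation of Subsection~\ref{sub:i}, and let $r$ be large. By
(\ref{Delta}) we must show that
\begin{align}\label{goal}
5e(F)\ge2\left\lceil5(r-2)/6\right\rceil+
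2\left\lceil\sqrt{5(r-N)/18}\,\right\rceil.
\end{align}
The right hand side is at most $5r/3+2t$, so we may assume that $\eta\le2t$.

\emph{Step 1. Undoing two modifications.} By (\ref{both}), both $x_0$ and $x_-$
equal $t+O(1)$. By (\ref{left}) and (\ref{right}),
Proposition~\ref{prop:Cast}(ii) applies to $F_-$ and to $(F_0)^\dag_-$. We obtain
surjections $F\to G'$ and $(F_0)^\dag\to G''$ onto surface sheaves with
$-d(G'),-d(G'')\ge t-O(1)$. The first factors through $F_-$. Hence $F_0\to F$
factors through the reflexive sheaf $A=\ker(F\to G')$.

Let $V$ be the kernel of $(F_0)^\dag\to G''$. Dualizing gives a non-split
sequence $0\to F_0\to V^\dag\to G_1\to0$, where $G_1\subset G''^\ddag$ has finite
colength. Comparing BN slopes, we see that $\Hom(G_1,F_-)=0$. So the extension
class has non-zero image in $\Ext^1(G_1,F)$, and hence in $\Ext^1(G_1,A)$. The
resulting extension $P_1$ of $G_1$ by $A$ is torsion free. Indeed, a non-zero
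torsion subsheaf $T$ would embed in $G_1$, and the class would come from
$\Ext^1(G_1/T,A)=0$.

Put $P=P_1^{\vee\vee}$. As $A$ is reflexive, $G=P/A$ is a surface sheaf, and it
contains $G_1$. We now have exact sequences
\begin{align*}
0\to A\to F\to G'\to0,\qquad0\to A\to P\to G\to0.
\end{align*}
The integers $d=d(G)$ and $d'=-d(G')$ are at least $t-O(1)$, and
\begin{align}\label{add}
5e(F)=5e(P)+d+d'.
\end{align}

\emph{Step 2. The bound on $d$ and $d'$.} We have $u(P)=0$, and
$\eta(P)\le O(1)$ by (\ref{add}). Non-zero subsheaves of $A$ have $u\ge1$ by the
stability of $F$, so subsheaves of $P$ have $u\ge-1$. By Lemma~\ref{lem:split},
$P$ has a direct summand $K^{\oplus n}$ with $n=r/6-O(1)$, and so does
$P^\dag\subset A^\dag$. Stability gives $\Hom(K,A)=\Hom(K,F^\dag)=0$. Using
$P/A=G$ and $A^\dag/F^\dag\subset G'^\ddag$, we get
\begin{align*}
n\le\hom(K,G),\qquad n\le\hom(K,G'^\ddag).
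\end{align*}
By Lemma~\ref{lem:hom}, $d,d'\ge\sqrt{5(r-N)/18}$ for a constant $N$.

\emph{Step 3. The bound on $e(P)$.} To deduce (\ref{goal}) from (\ref{add}), it
remains to prove that $5e(P)\ge2\lceil5(r-2)/6\rceil$. If $P$ is semistable, this
follows from Theorem~\ref{thm:ss}. Otherwise $P$ has one HN factor with $u=-1$,
one with $u=1$, and possibly one with $u=0$. A factor with $u=\pm1$ has odd rank
$2k+1$. By Theorem~\ref{thm:all}(i), it has $e\ge0$ if $k=0$, and
$5e\ge5(2k+1)/3$ if $k\ge1$. In both cases $5e\ge2\lceil5k/3\rceil$. A factor with
$u=0$ and rank $2k$ satisfies the same bound by Theorem~\ref{thm:ss}. The numbers
$k$ add up to $(r-2)/2$, and the claim follows. \qed

\subsection{The upper bound in Theorem~\ref{thm:main}(ii)}
Let $r=6n+2j+2$ be large, with $0\le j\le2$. Put $P=P_1\oplus P_2$, where
\begin{align*}
P_1=K^{\oplus\lfloor n/2\rfloor},\qquad
P_2=K^{\oplus\lceil n/2\rceil}\oplus F_L^{\oplus j}\oplus\oO_X\oplus\oO_X(1).
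\end{align*}
Then $P_i^\dag\cong P_i$, $u(P)=0$, $\eta(P)<0$ and
$5e(P)=2\lceil5(r-2)/6\rceil$. All subsheaves of $P$ have $u\ge-1$.

Fix distinct smooth hyperplane sections $S,S'\supset L$, and put $C=S\cap S'$.
They exist by Bertini's theorem, since the hyperplanes tangent to $X$ at a point
of $L$ form a curve in the net of hyperplanes through $L$. Put
$d=\lceil\sqrt{5(r+N)/18}\,\rceil$. Let $G$, $G'$ be the line bundles of
Lemma~\ref{lem:hom} on $S$, $S'$ with $d(G)=d(G')=d$. If the constant $N$ is
large enough, then
\begin{align}\label{room}
\hom(K,G)\ge n+10,\qquad\hom(K,G(-1))\ge\lceil n/2\rceil+10,
\end{align}
and likewise for $G'$.

\emph{Step 1. The construction.} Choose general maps $\phi\colon P\to G$ and
$\phi'\colon P^\dag\to G'$ among those for which $\phi|_{P_1}$ and
$\phi'|_{P_2^\dag}$ vanish along $C$. They are surjective, as $K^\vee\otimes G$
and $K^\vee\otimes G'$ are globally generated of rank six. We claim:
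\begin{itemize}
\item[($**$)] neither $\ker\phi$ nor $\ker\phi'$ contains a copy of $\oO_X(1)$,
$F_L$ or $K$.
\end{itemize}
Indeed, the component of $\phi$ on $\oO_X(1)$ is non-zero. For $M=F_L$ or $K$ it
embeds $\Hom(M,\oO_X(1))$ in $\Hom(M,G)$, because $\Hom(M,\oO_X)=0$. There are no
maps between $F_L$ and $K$. So it suffices that the components of $\phi$ on the
copies of $M$ be linearly independent modulo this subspace. For $M=F_L$ this
holds since $d$ is large. For $M=K$ it holds by (\ref{room}) and
$\hom(K,\oO_X(1))=10$. The same argument applies to $\phi'$.

Put $\widetilde P=(\ker\phi')^\dag\supset P$. Locally, $\phi'$ is the contraction
with a section $\xi=\xi_1+\xi_2$ of $P_1\oplus P_2$, with $\xi_2$ vanishing on
$C$, and $\widetilde P=P+\oO_X\cdot\xi/f$, where $f$ is an equation of $S'$. Both
$\phi(\xi_1)$ and $\phi(\xi_2)$ vanish on $C$, so $\phi(\xi)$ is divisible by $f$.
Thus $\phi$ extends uniquely to $\widetilde P$. The kernel $F$ of
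$\widetilde P\to G$ is a vector bundle with
\begin{align*}
r(F)=r,\qquad u(F)=0,\qquad5e(F)=5e(P)+2d.
\end{align*}
By (\ref{Delta}), $\Delta(F)\cdot H=\delta(r,N)$.

\emph{Step 2. Stability.} We first note that a saturated subsheaf
$0\ne V\subset P$ with $u(V)\le0$ contains a copy of $\oO_X(1)$, $F_L$ or $K$.
Indeed, its first stable factor is reflexive of slope at least $1/2$. Either it
maps non-trivially, hence isomorphically, to $F_L$ or $K$, or it is the summand
$\oO_X(1)$.

Suppose that $F'\subset F$ is saturated, with $0<r(F')<r$ and $u(F')\le0$. Let
$V\subset P$ be the saturated subsheaf which agrees with $F'$ outside
$S\cup S'$, and put $W=(P/V)^\dag\subset P^\dag$. Then $u(W)=u(V)\ge-1$. Set
$\alpha=0$ if $\phi|_V=0$, and $\alpha=1$ otherwise. Define $\alpha'$ in the same
way from $\phi'|_W$. At the generic point of $S$, the subsheaf $F'\subset V$ has
colength $\alpha$. At the generic point of $S'$, the subsheaf $V\subset F'$ has
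colength $1-\alpha'$, because $\xi$ lies in $V$ modulo $f$ exactly when
$\phi'|_W=0$. Hence
\begin{align*}
0\ge u(F')=u(V)+2(\alpha+\alpha'-1).
\end{align*}
In particular $\alpha+\alpha'\le1$.

If $\alpha+\alpha'=1$, then $u(V)=u(W)\le0$, and either $V\subset\ker\phi$ or
$W\subset\ker\phi'$. This contradicts ($**$).

If $\alpha=\alpha'=0$, then $u(V)=u(W)\le2$ and
$\eta(V)+\eta(W)\le\eta(P)<0$. By Lemma~\ref{lem:split}, $\eta(V)$ and $\eta(W)$
are bounded below, and therefore also above. By ($**$), neither $V$ nor $W$
contains $K$. So Lemma~\ref{lem:split} bounds their ranks. This is impossible for
large $r=r(V)+r(W)$.

Thus $F$ is stable for all large $r$. Enlarging $N$ only weakens the two bounds,
so Theorem~\ref{thm:main} is proved. \qed

\begin{thebibliography}{BMT}
\bibitem[ALT]{ALT} A.~Aravena, P.~Liu and J.~Tevelev, \emph{Gepner stability
conditions on hypersurface categories}, arXiv:2611.05350.
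\bibitem[Bay]{Bay} A.~Bayer, \emph{Wall-crossing implies Brill-Noether:
applications of stability conditions on surfaces}, Proc. Sympos. Pure Math.
\textbf{97.1} (2018).
\bibitem[BMT]{BMT} A.~Bayer, E.~Macr\`i and Y.~Toda, \emph{Bridgeland stability
conditions on threefolds I: Bogomolov-Gieseker type inequalities}, J. Algebraic
Geom. \textbf{23} (2014), 117--163.
\bibitem[Bog]{Bog} F.~Bogomolov, \emph{Holomorphic tensors and vector bundles on
projective manifolds}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{42} (1978).
\bibitem[Fey]{Fey} S.~Feyzbakhsh, \emph{An effective restriction theorem via
wall-crossing and Mercat's conjecture}, Math. Z. \textbf{301} (2022).
\bibitem[FL]{FL} S.~Feyzbakhsh and C.~Li, \emph{Higher rank Clifford indices of
curves on a K3 surface}, Selecta Math. \textbf{27} (2021).
\bibitem[Gie]{Gie} D.~Gieseker, \emph{On a theorem of Bogomolov on Chern classes
of stable bundles}, Amer. J. Math. \textbf{101} (1979), 77--85.
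\bibitem[Har]{Har} R.~Hartshorne, \emph{Stable reflexive sheaves}, Math. Ann.
\textbf{254} (1980), 121--176.
\bibitem[Kos]{Kos} N.~Koseki, \emph{On the Bogomolov-Gieseker inequality for
hypersurfaces in the projective spaces}, arXiv:2008.09799.
\bibitem[Lan]{Lan} A.~Langer, \emph{Semistable sheaves in positive
characteristic}, Ann. of Math. \textbf{159} (2004), 251--276.
\bibitem[Li]{Li} C.~Li, \emph{On stability conditions for the quintic threefold},
Invent. Math. \textbf{218} (2019), 301--340.
\bibitem[LR]{LR} Z.~Liu and Y.~Ruan, \emph{Castelnuovo bound and higher genus
Gromov-Witten invariants of quintic 3-folds}, arXiv:2210.13411.
\bibitem[Mar]{Mar} M.~Maruyama, \emph{On boundedness of families of torsion free
sheaves}, J. Math. Kyoto Univ. \textbf{21} (1981), 673--701.
\bibitem[OAI]{OAI} OpenAI, \emph{A Gepner stability condition on every smooth
quintic threefold}, preprint (2026), github.com/openai/math.
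\bibitem[Sch]{Sch} B.~Schmidt, \emph{Sheaves of low rank in three dimensional
projective space}, arXiv:2112.06260.
\bibitem[SS]{SS} B.~Schmidt and B.~Sung, \emph{Discriminants of stable rank two
sheaves on some general type surfaces}, arXiv:1812.02735.
\bibitem[ST]{ST} P.~Seidel and R.~Thomas, \emph{Braid group actions on derived
categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001), 37--108.
\bibitem[Sim]{Sim} C.~Simpson, \emph{Higgs bundles and local systems}, Publ. Math.
IH\'ES \textbf{75} (1992), 5--95.
\bibitem[Tod]{Tod} Y.~Toda, \emph{Gepner point and strong Bogomolov-Gieseker
inequality for quintic 3-folds}, Adv. Stud. Pure Math. \textbf{74} (2017);
arXiv:1305.0345.
\bibitem[Xu]{Xu} C.~Xu, \emph{Stronger Bogomolov-Gieseker type inequality on
quintic threefold}, arXiv:2511.21288.
\end{thebibliography}

\end{document}
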